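\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\CC P}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ddb}{i\partial\bar\partial}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title[Negatively curved Sasakian structures]{Sasakian structures of negative holomorphic sectional curvature on spheres and Smale-Barden manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Sasakian manifold has a transverse K\"ahler metric. We study what topology is forced when this metric has negative holomorphic sectional curvature. In dimension three the manifold must be aspherical. In higher dimensions, simply connected examples come from Mohsen's complete intersections of high degree. We give a direct construction of negatively curved K\"ahler orbifolds and apply it to quasi-regular Seifert bundles. First, every compact Sasakian manifold of dimension at least five has a cyclic branched cover with negative transverse holomorphic sectional curvature, the same fundamental group and the same rational cohomology. Second, such metrics exist on the standard sphere $S^{2n+1}$ for every $n\geq 2$. Finally, they exist on all Smale-Barden manifolds with torsion-free homology, and on infinitely many rational homology $5$-spheres which have no Sasakian metric of non-positive transverse bisectional curvature.
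\end{abstract}

\maketitle

\section{Introduction}

The relation between curvature and topology is a central theme of K\"ahler geometry and of its odd-dimensional counterpart. A Riemannian manifold $(M,g)$ of dimension $2n+1$ is {\it Sasakian} if its cone $(M\times\RR_+,t^2g+dt^2)$ is K\"ahler. Then $M$ inherits:
\begin{itemize}
\item a contact form $\eta$, whose Reeb field $\xi$ is a unit Killing field,
\item a complex structure $J$ on $\ker\eta$,
\item a K\"ahler metric $g^T$ on the local leaf spaces of the flow of $\xi$, called the transverse metric.
\end{itemize}
All our Sasakian manifolds are compact and connected. We call a Sasakian structure {\it negatively curved} if $g^T$ has negative holomorphic sectional curvature. In terms of $g$, this says that the sectional curvature of each plane $\langle X,JX\rangle\subset\ker\eta$ is less than $-3$.

Positive transverse curvature is very restrictive. He and Sun \cite{HS} proved that a simply connected Sasakian manifold with positive transverse bisectional curvature is a sphere. Negative curvature is also restrictive in dimension three, where a negatively curved Sasakian manifold is covered by $\widetilde{SL}(2,\RR)$ (see \cite{Be} and \cite[Theorem 10.1.3]{BG}).

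In K\"ahler geometry it was long unknown whether negative holomorphic curvature forces a non-trivial fundamental group (see Yau's list \cite{Y}). This was settled by Mohsen \cite{Mo}. Using Donaldson's asymptotic methods, he found simply connected complete intersections of high degree with negative bisectional curvature. Circle bundles over them are negatively curved Sasakian manifolds, whose middle homology is large. On manifolds with small homology, to our knowledge, only negative transverse Ricci curvature has been achieved. This was done for $S^5$ in \cite{BGM} and for all connected sums $\#_k(S^2\times S^3)$ in \cite{MST}. Thus the Sasakian side of the problem leaves two questions open, which we formulate as follows.

\begin{question}\label{Q1}
In dimension at least five, does negative curvature restrict the fundamental group or the rational homotopy type of a Sasakian manifold?
\end{question}

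\begin{question}\label{Q2}
Can a sphere carry a negatively curved Sasakian structure?
\end{question}

We answer both. Recall that a Sasakian structure is {\it quasi-regular} if $\xi$ generates a circle action.

\begin{theorem}\label{thm:cover}
Let $M$ be a Sasakian manifold of dimension at least five, and let $q$ be a positive integer. There are a negatively curved quasi-regular Sasakian manifold $M'$ and a subgroup $\ZZ_P$ of its Reeb circle, with $\gcd(P,q)=1$, such that $M'/\ZZ_P\cong M$. The projection $M'\to M$ induces isomorphisms on $\pi_1$ and on $H^*(\,\cdot\,,\ZZ[1/P])$.
\end{theorem}

So negatively curved Sasakian manifolds have exactly the same fundamental groups, rational cohomology rings and minimal models as arbitrary ones. The K\"ahler analogue is false, since $\CP^2$ is the only simply connected K\"ahler surface with its Betti numbers.

\begin{theorem}\label{thm:sphere}
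The standard sphere $S^{2n+1}$ admits a negatively curved Sasakian structure for every $n\geq 2$.
\end{theorem}

Both theorems fail in dimension three. In dimension five we can control more diffeomorphism types. A {\it Smale-Barden manifold} is a closed simply connected $5$-manifold. It is determined by $H_2(M,\ZZ)$ together with the homomorphism $w_2:H_2(M,\ZZ)\to\ZZ_2$ \cite{Ba,S}.

\begin{theorem}\label{thm:SB}
The following Smale-Barden manifolds admit negatively curved Sasakian structures:
\begin{enumerate}
\item all those with torsion-free $H_2(M,\ZZ)$, spin or not,
\item the spin ones with $H_2(M,\ZZ)=\ZZ_m^{2g}$, where $g\geq1$ and $m\geq2$ is coprime to $2g+1$ or to $2g+2$ (for instance, any prime power).
\end{enumerate}
The manifolds in {\rm (2)} have no Sasakian structure of non-positive transverse bisectional curvature.
\end{theorem}

All three results rest on Theorem \ref{thm:orb}, which gives an explicit negatively curved K\"ahler metric on any orbifold that is branched along sufficiently many well distributed hyperplane sections. Each hyperplane contributes a potential. The positive curvature that this potential can create is bounded, while the negative curvature has {\it infinite} average over the space of hyperplanes. The estimate is independent of the multiplicities. This lets us fix the hyperplanes first and then choose the multiplicities to suit the topology.

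The closest algebraic result that we know is due to Darondeau and Rousseau \cite{DR}, who study positivity of the orbifold cotangent bundle of a hyperplane arrangement. Our potential is the conical form, used by Guenancia \cite{Gu}, of the Carlson-Griffiths potential \cite{CG}. Sums and averages of singular terms over hyperplanes are classical in value distribution theory \cite{CoG}. The spheres that we use are those of Hamm \cite{H2}. With few hyperplanes they carry the Sasaki-Einstein metrics of Ghigi and Koll\'ar \cite{GK}.

\section{Preliminaries on Seifert bundles}

Our references for orbifolds and Seifert bundles are \cite{BG,K,M}. Total spaces of Seifert bundles are always assumed to be smooth. A manifold with a Sasakian structure also has a quasi-regular one \cite{Ru}, and these are described as follows.

\begin{theorem}[{\cite[Theorems 7.5.1, 7.5.2]{BG}}]\label{thm:BW}
A quasi-regular Sasakian manifold is a Seifert bundle over a cyclic K\"ahler orbifold. Conversely, let $M\to X$ be a Seifert bundle over a compact complex orbifold, and let $\omega$ be an orbifold K\"ahler form whose class is a positive multiple of the Chern class $c_1(M)$ of the bundle. Then $M$ has a Sasakian structure whose transverse K\"ahler form is a constant multiple of $\omega$.
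\end{theorem}

It is convenient to work with the associated affine variety.

\begin{definition}
A {\it cone} is an affine variety $Y$ with an effective $\CC^*$-action, whose coordinate ring is graded as $R=\bigoplus_{d\geq0}R_d$ with $R_0=\CC$, and such that the complement $Y^*$ of the vertex is smooth and connected. Its {\it link} is $M=Y^*/\RR_+$.
\end{definition}

The link is a Seifert bundle over the orbifold $X=Y^*/\CC^*$. Every quasi-regular Sasakian manifold is such a link, $R$ being the section ring of the ample orbifold line bundle with class $c_1(M)$. A subspace $V\subset R_d$, $d>0$, is {\it base point free} if its elements have no common zero in $Y^*$. This holds for $V=R_d$ when $d$ is sufficiently divisible. A basis of $V$ then defines a finite map $\pi:X\to\CP^r$, and the hyperplane class pulls back to $d\,c_1(M)$.

In dimension five we need two more facts. The first is a construction from \cite{K}. Let $D_i$ be smooth curves with normal crossings on a smooth projective surface. Let $m_i\geq 2$ be pairwise coprime, and let $b_i$ be integers with $\gcd(b_i,m_i)=1$. Then there is a Seifert bundle with isotropy curves $D_i$ of multiplicities $m_i$ and with
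\begin{equation}\label{eqn:c1}
c_1(M)=\sum_i\frac{b_i}{m_i}[D_i].
\end{equation}
The second computes the homology.

\begin{theorem}[{\cite{K}, \cite[Theorem 36]{M}}]\label{thm:H2}
Let $M\to X$ be a Seifert bundle over a compact cyclic K\"ahler orbifold of complex dimension two, with isotropy curves $D_i$ of multiplicity $m_i$ and genus $g_i$.
\begin{enumerate}
\item If $H_1(M,\ZZ)=0$, then $H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus_i\ZZ_{m_i}^{2g_i}$.
\item Suppose that the underlying surface $S$ is smooth and simply connected, and let $P=\operatorname{lcm}(m_i)$. Then $H_1(M,\ZZ)=0$ if and only if $H^2(S,\ZZ)\to\bigoplus_i H^2(D_i,\ZZ_{m_i})$ is onto and $P\,c_1(M)\in H^2(S,\ZZ)$ is primitive.
\end{enumerate}
\end{theorem}

\section{Negatively curved K\"ahler orbifolds}

\subsection{Curvature and $2$-jets}

Let $\theta=i\sum\theta_{j\bar k}\,dz_j\wedge d\bar z_k$ be a real $(1,1)$-form, and let $f(t)$ be a germ of holomorphic curve at $t=0$. Put
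$$
Q_\theta(f)=\frac{\partial^2}{\partial t\,\partial\bar t}\Big(\sum\theta_{j\bar k}(f)\,f_j'\,\overline{f_k'}\Big)\Big|_{t=0}.
$$
This number is independent of the coordinates and depends only on the $2$-jet of $f$. It is linear in $\theta$, and $Q_{\pi^*\theta}(f)=Q_\theta(\pi\circ f)$ for a holomorphic map $\pi$. For a real function $\varphi$ we write
$$
Q_\varphi(f)=Q_{\ddb\varphi}(f)=\partial_t^2\partial_{\bar t}^2(\varphi\circ f)(0).
$$
We say that $f$ is {\it stationary} if $f'(0)=f''(0)=0$. On an orbifold, germs are taken in the uniformizing charts. The next lemma is a linear form of the observation of Grauert-Reckziegel \cite{GR} and Wu \cite{Wu} that negative holomorphic sectional curvature can be tested on discs and is preserved by sums.

\begin{lemma}\label{lem:jet}
Let $\theta$ be a closed real $(1,1)$-form with $Q_\theta(f)>0$ for all non-stationary $f$. Then $\theta$ is a K\"ahler form of negative holomorphic sectional curvature.
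\end{lemma}

\begin{proof}
If $f'(0)=0$ and $f''(0)=w$, then $Q_\theta(f)=\sum\theta_{j\bar k}w_j\bar w_k$. So $\theta$ is positive. Now take normal coordinates for $\theta$ at a point, and $f(t)=tv$ with $v\neq0$. Then
$$
0<Q_\theta(f)=\sum\partial_a\bar\partial_b\theta_{j\bar k}\,v_j\bar v_kv_a\bar v_b=-R(v,\bar v,v,\bar v).\qedhere
$$
\end{proof}

Consider $\CP^r$, $r\geq1$, with the form $\omega_{\FS}=\ddb\log|x|^2$. Any germ can be written as
\begin{equation}\label{eqn:germ}
f(t)=\big[x+tv+\tfrac12t^2w+\cdots\big],
\end{equation}
where $x\in\CC^{r+1}$ is a unit vector and all the other coefficients are orthogonal to $x$. Let $\psi(t)=\log|x+tv+\frac12t^2w+\cdots|^2$. Expanding the logarithm, at $t=0$ we find
\begin{equation}\label{eqn:psi}
\psi_t=0,\quad \psi_{t\bar t}=|v|^2,\quad \psi_{tt\bar t}=\langle w,v\rangle,\quad \psi_{tt\bar t\bar t}=|w|^2-2|v|^4.
\end{equation}
The last number is $Q_{\omega_{\FS}}(f)$.

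\subsection{The potential of a hyperplane}

For a linear form $\ell$ of norm one on $\CC^{r+1}$ and an integer $m\geq2$, define on $\CP^r-\{\ell=0\}$ the functions
$$
\tau=1-\log\frac{|\ell(x)|^2}{|x|^2}\geq1,\qquad u_{\ell,m}=-\log\big(1-e^{-\tau/m}\big).
$$

\begin{lemma}\label{lem:key}
For every $m\geq2$ and every germ \eqref{eqn:germ} with $\ell(x)\neq0$,
$$
Q_{u_{\ell,m}}(f)\geq\frac{|\ell(v)|^4}{44\,|\ell(x)|^2}-49|v|^4-2|w|^2.
$$
\end{lemma}

\begin{proof}
Write $\beta=1/m$ and $F(\tau)=-\log(1-e^{-\beta\tau})$, and set
$$
y=\frac{\beta}{e^{\beta\tau}-1},\qquad A=y(y+\beta)=\Big(\frac{\beta}{2\sinh(\beta\tau/2)}\Big)^2,\qquad B=2y+\beta.
$$
Then $y'=-A$ and $A'=-AB$. Hence
$$
F'=-y,\qquad F''=A,\qquad F'''=-AB,\qquad F''''=AB^2+2A^2.
$$
We have $0<y\leq1/\tau\leq1$, $A\leq1/\tau^2\leq1$ and $B\leq5/2$. As $\sinh(s)/s$ increases with $s>0$, the quantity $A$ decreases with $\beta$. Comparing with $\beta=1/2$ gives
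\begin{equation}\label{eqn:A}
A\geq\frac1{16\sinh^2(\tau/4)}\geq\frac14e^{-\tau/2}.
\end{equation}

Let $a=(\tau\circ f)_t(0)=-\ell(v)/\ell(x)$ and $b=(\tau\circ f)_{tt}(0)$. The function $\tau\circ f-\psi$ is harmonic, so the mixed derivatives of $\tau\circ f$ are given by \eqref{eqn:psi}. By the chain rule,
\begin{align*}
Q_{u_{\ell,m}}(f)={}&F''''|a|^4+F'''\big(2\operatorname{Re}(b\bar a^2)+4|a|^2|v|^2\big)\\
&+F''\big(|b|^2+2|v|^4+4\operatorname{Re}(\bar a\langle w,v\rangle)\big)+F'\big(|w|^2-2|v|^4\big)\\
={}&A|b-Ba^2|^2+2A^2|a|^4-4AB|a|^2|v|^2\\
&+4A\operatorname{Re}(\bar a\langle w,v\rangle)+2(A+y)|v|^4-y|w|^2.
\end{align*}
Put $s=A|a|^2$. Then $4AB|a|^2|v|^2\leq10s|v|^2$, and
$$
4A|a||w||v|\leq4\sqrt s\,|w||v|\leq|w|^2+4s|v|^2.
$$
Dropping the terms $A|b-Ba^2|^2$ and $2(A+y)|v|^4$, we get
$$
Q_{u_{\ell,m}}(f)\geq2s^2-14s|v|^2-2|w|^2\geq s^2-49|v|^4-2|w|^2.
$$
Finally $e^{-\tau}=|\ell(x)|^2/e$, so \eqref{eqn:A} gives $s^2\geq|\ell(v)|^4/(16e\,|\ell(x)|^2)$. Since $16e<44$, the result follows.
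\end{proof}

\subsection{Construction of the metric}

\begin{definition}
A family $\ell_1,\ldots,\ell_N$ of linear forms of norm one on $\CC^{r+1}$ is {\it spread} if there is some $\delta>0$ such that
$$
\frac1N\sum_{j=1}^N\frac{|\ell_j(v)|^4}{|\ell_j(x)|^2+\delta}>2500
$$
for all orthonormal pairs $x,v\in\CC^{r+1}$.
\end{definition}

\begin{lemma}\label{lem:spread}
For each $r\geq1$ and all large $N$, the spread families form a non-empty open subset of $(S^{2r+1})^N$.
\end{lemma}

\begin{proof}
Openness follows from the compactness of the set of orthonormal pairs. Let $d\ell$ be the invariant probability measure on the sphere of unit linear forms. By unitary invariance,
$$
I(\delta)=\int\frac{|\ell(v)|^4}{|\ell(x)|^2+\delta}\,d\ell
$$
does not depend on the pair $x,v$. Near a point with $\ell(x)=0$ and $\ell(v)\neq0$, the map $\ell\mapsto\ell(x)$ is a submersion to $\CC$. As $|z|^{-2}$ is not locally integrable on $\CC$, we have $I(0)=\infty$. By monotone convergence there is $\delta>0$ with $I(\delta)>2500$. For this $\delta$ the integrands form a compact set of continuous functions of $\ell$. So their averages along an equidistributed sequence $\ell_1,\ell_2,\ldots$ tend to $I(\delta)$ uniformly in $x,v$.
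\end{proof}

Let $X$ be a complex orbifold and $\pi:X\to\CP^r$ a holomorphic map. We say that $\pi$ {\it has roots along} $\ell_1,\ldots,\ell_N$ if there are integers $m_j\geq2$ such that, in small uniformizing charts, $\ell_j\circ\pi$ is the $m_j$-th power of a holomorphic function which is not identically zero. Here $\pi$ is lifted locally to $\CC^{r+1}-\{0\}$.

\begin{theorem}\label{thm:orb}
Let $X$ be a compact complex orbifold, and let $\pi_\alpha:X\to\CP^{r_\alpha}$ be finitely many holomorphic maps, each with roots along a spread family. Suppose that $\pi=(\pi_\alpha):X\to\prod\CP^{r_\alpha}$ has finite fibers. Then every class $\sum c_\alpha\pi_\alpha^*[\omega_{\FS}]$ with all $c_\alpha>0$ contains an orbifold K\"ahler form of negative holomorphic sectional curvature.
\end{theorem}

\begin{proof}
Fix $\alpha$, and let $\ell_j,m_j$, $1\leq j\leq N$, be the data for $\pi_\alpha$. If $x$ is a local lift of $\pi_\alpha$ and $\ell_j(x)=z^{m_j}$, then
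$$
u_{\ell_j,m_j}\circ\pi_\alpha=-\log\big(1-e^{-1/m_j}|x|^{-2/m_j}|z|^2\big).
$$
So this function extends smoothly to the whole orbifold $X$, and
$$
\theta_\alpha=3\pi_\alpha^*\omega_{\FS}+\frac1N\sum_{j=1}^N\ddb\,(u_{\ell_j,m_j}\circ\pi_\alpha)
$$
is a smooth closed form in the class $3\pi_\alpha^*[\omega_{\FS}]$. Let $f$ be a germ in $X$, and write $\pi_\alpha\circ f$ as in \eqref{eqn:germ}. If all $\ell_j(x)\neq0$, then \eqref{eqn:psi}, Lemma \ref{lem:key} and the definition of a spread family give
$$
Q_{\theta_\alpha}(f)\geq|w|^2+\Big(\frac{2500}{44}-55\Big)|v|^4\geq|w|^2+|v|^4.
$$
Such jets are dense, so the inequality holds for all $f$. Therefore $\theta=\frac13\sum c_\alpha\theta_\alpha$ lies in the required class and satisfies $Q_\theta\geq0$. Moreover, $Q_\theta(f)=0$ only if $\pi\circ f$ is stationary.

It remains to deal with these last germs. Since $X$ is compact and $\pi$ has finite fibers, the target has a finite open cover $\{V_i\}$ such that each $\pi^{-1}(V_i)$ lies in a disjoint union of orbifold charts with linear unitary local groups. Define $\varphi_i=|z|^2+|z|^4$ on each of these charts. Then
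$$
Q_{\varphi_i}(f)=\sum_k|f_k''(0)|^2+\sum_{k,l}|(f_kf_l)''(0)|^2.
$$
This is positive for non-stationary $f$, because $(f_k^2)''=2(f_k')^2+2f_kf_k''$. Take a partition of unity $\chi_i$ subordinate to $\{V_i\}$ and put $\varphi=\sum(\chi_i\circ\pi)\varphi_i$. Suppose that $\pi\circ f$ is stationary and $f$ is not. Every non-constant term in the Taylor series of $\chi_i\circ\pi\circ f$ is divisible by $t^3$ or by $\bar t^3$. Hence
$$
Q_\varphi(f)=\sum_i\chi_i(\pi(f(0)))\,Q_{\varphi_i}(f)>0.
$$

Both $Q_\theta$ and $Q_\varphi$ are homogeneous of degree four under the rescaling $t\mapsto\lambda t$, $\lambda>0$. Up to rescaling, the non-stationary $2$-jets form a compact space. On it, $Q_\theta\geq0$, and $Q_\varphi>0$ wherever $Q_\theta=0$. So $Q_\theta+\epsilon Q_\varphi>0$ for small $\epsilon>0$, and Lemma \ref{lem:jet} applies to $\theta+\epsilon\,\ddb\varphi$.
\end{proof}

\begin{remark}
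Take a general spread family on $\CC^{n+1}$, $n\geq2$, and all $m_j=2$. The equations $z_j^2=\ell_j(x)$ define a smooth complete intersection of $N-n-1$ quadrics in $\CP^{N-1}$. It is simply connected, and it has negative holomorphic sectional curvature by Theorem \ref{thm:orb}. So for this curvature the high degrees of \cite{Mo} can be traded for high codimension.
\end{remark}

\section{Cyclic covers of Sasakian manifolds}\label{sec:cover}

Let $Y$ be a cone of dimension $n+1\geq3$ with link $M$, and let $V\subset R_d$ be base point free. After fixing a basis, we regard the elements of $V$ as linear forms on $\CC^{r+1}$. By Lemma \ref{lem:spread} and Bertini's theorem, there is a spread family $\ell_1,\ldots,\ell_N\in V$ in {\it general position}. This means that at each point of $Y^*$, the $\ell_j$ that vanish there have independent differentials.

Having fixed this family, take any integers $m_1,\ldots,m_N\geq2$ which are pairwise coprime and coprime to $d$. For $0\leq j\leq N$ put $P_j=m_1\cdots m_j$ and
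$$
Y_j=\{(y,z_1,\ldots,z_j)\in Y\times\CC^j\mid z_i^{m_i}=\ell_i(y),\ 1\leq i\leq j\},
$$
with the action $\lambda\cdot(y,z_i)=(\lambda^{P_j}\cdot y,\lambda^{dP_j/m_i}z_i)$. Let $M_j$ be the link of $Y_j$, so that $M_0=M$.

\begin{proposition}\label{prop:cover}
Each $Y_j$ is a cone, and:
\begin{enumerate}
\item $M=M_j/\ZZ_{P_j}$, where $\ZZ_{P_j}\subset S^1$, and the map $M_j\to M$ is an isomorphism on $H^*(\,\cdot\,,\ZZ[1/P_j])$,
\item the map $M_j\to M$ is an isomorphism on $\pi_1$,
\item $M_N$ has a negatively curved Sasakian structure whose Reeb field generates the circle action.
\end{enumerate}
\end{proposition}

\begin{proof}
Near a point of $Y^*$, the vanishing $\ell_i$ are part of a coordinate system. Replacing those with $i\leq j$ by $z_i$ gives coordinates on $Y_j^*$. So $Y_j^*$ is smooth, and for $j<N$ zero is a regular value of $\ell_{j+1}$ on it.

By the coprimality assumptions, $\lambda\mapsto(\lambda^{dP_j/m_i})_i$ is an isomorphism from $\ZZ_{P_j}$ to the deck group $\prod\ZZ_{m_i}$ of $Y_j\to Y$. Hence the action is effective, $Y=Y_j/\ZZ_{P_j}$, and $Y_j^*$ is connected because $Y_j^*/\CC^*=Y^*/\CC^*$ is. The group $\ZZ_{P_j}$ lies in a circle, so it acts trivially on cohomology. The transfer now gives (1).

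For (2), let $K\subset M_{j-1}$ be the zero set of $\ell_j$. The map $\ell_j/|\ell_j|$ is the Milnor open book of $M_{j-1}$, with binding $K$. Its page $F$ is a Stein domain of complex dimension $n$ (see \cite{H1}). Let $h$ be its monodromy, which is the identity on $\partial F=K$. The manifold $M_j$ is the $m_j$-fold cyclic cover of $M_{j-1}$ branched along $K$, so it is the open book with page $F$ and monodromy $h^{m_j}$.

The page is built from its boundary with handles of index at least $n\geq2$. As $M_{j-1}$ is connected, it follows that $F$ and $K$ are connected and that $\pi_1(K)\to\pi_1(F)$ is onto. So $h$ acts trivially on $\pi_1(F)$. The fundamental group of an open book is the quotient of that of the page by the relations $h_*\gamma=\gamma$. Hence the inclusions of $F$ in $M_j$ and in $M_{j-1}$ are both isomorphisms on $\pi_1$, and so is $M_j\to M_{j-1}$.

For (3), the space $V$ defines a finite map $\pi$ from the orbifold $Y_N^*/\CC^*$ to $\CP^r$. It has roots along $\ell_1,\ldots,\ell_N$, since $\ell_j=z_j^{m_j}$. The class $\pi^*[\omega_{\FS}]$ is a positive multiple of $c_1(M_N)$. Apply Theorems \ref{thm:orb} and \ref{thm:BW}.
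\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Choose a quasi-regular structure on $M$, write $M$ as the link of a cone, and take $V=R_d$ base point free. Let the $m_j$ be distinct primes not dividing $dq$. Then $M'=M_N$ and $P=P_N$ have the required properties.
\end{proof}

\section{Spheres}

We apply the construction of Section \ref{sec:cover} to $Y=\CC^{n+1}$ with $d=1$. It produces homotopy spheres \cite{H2}. To obtain the standard one we use the periodicity of signatures of cyclic covers, due to Neumann \cite{Ne} and Durfee-Kauffman \cite{DK}.

\subsection{Cyclic suspension}

Let $K\subset S^{2n+1}$, $n\geq2$, be the binding of an open book whose page $F$ is homotopy equivalent to a wedge of $n$-spheres. Let $h_*$ be the monodromy on $H_n(F)$ and let $L$ be the Seifert matrix. Let $\Sigma$ be the $m$-fold cyclic cover of $S^{2n+1}$ branched along $K$. We recall the following facts \cite{DK,KN,Ne}.
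\begin{enumerate}
\item[(a)] $\Sigma$ is the binding of an open book of $S^{2n+3}$. Its page $G$ is parallelizable and homotopy equivalent to a wedge of $(n+1)$-spheres. The eigenvalues of its monodromy are the products $\lambda\zeta$, where $\lambda$ is an eigenvalue of $h_*$ and $\zeta^m=1$, $\zeta\neq1$.
\item[(b)] For $n$ odd, the signature of $G$ is $\pm\sum\sigma_K(\zeta)$, the sum being over the same $\zeta$. Here $\sigma_K(\zeta)$ is the signature of the hermitian matrix $(1-\zeta)L+(1-\bar\zeta)L^t$. The function $\sigma_K$ is locally constant on the unit circle away from $1$ and the eigenvalues of $h_*$.
\end{enumerate}
Let $\Delta$ be the characteristic polynomial of the monodromy of $G$, and suppose that $\Sigma$ is simply connected. We also use the standard criteria of \cite{KM,Le} (see \cite[\S8]{Mi}).
\begin{enumerate}
\item[(c)] If $\Delta(1)=\pm1$, then $\Sigma$ is a homotopy sphere. For $n$ even it is standard if $\Delta(-1)\equiv\pm1\pmod 8$. For $n$ odd it is standard if the signature of $G$ is divisible by $8\,|bP_{2n+2}|$.
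\end{enumerate}

\subsection{Proof of Theorem \ref{thm:sphere}}

Fix a spread family $\ell_1,\ldots,\ell_N$ in general position on $\CC^{n+1}$. Put $\kappa=8\,|bP_{2n+2}|$, and define the multiplicities recursively by
$$
P_0=1,\qquad m_j=1+\kappa P_{j-1}.
$$
They are odd and pairwise coprime. By Proposition \ref{prop:cover}, all the $M_j$ are simply connected and $M_N$ is negatively curved. We prove by induction that $M_j$ is diffeomorphic to $S^{2n+1}$. This is clear for $j=0$.

Assume it for $j-1$, and write $P=P_{j-1}$, $m=m_j$. Consider the open book of $M_{j-1}$ defined by $\ell_j$. Both $Y_{j-1}$ and its hypersurface $\{\ell_j=0\}$ are complete intersections which are smooth away from the vertex. So the page $F$ is homotopy equivalent to a wedge of $n$-spheres \cite{H1}.

The function $\ell_j$ has weight $P$ on $Y_{j-1}$, hence $h_*^P=1$. The quotient $K/\ZZ_P$ is the sphere $S^{2n-1}$ of the hyperplane $\{\ell_j=0\}\subset\CC^{n+1}$, and $\ZZ_P$ lies in a circle acting on $K$. So $K$ is a rational homology sphere. The Wang sequence and Alexander duality identify the cokernel of $h_*-1$ on $H_n(F,\QQ)$ with $H^n(K,\QQ)=0$. Thus $1$ is not an eigenvalue of $h_*$.

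By (a), the order of each root of $\Delta$ is the product of a divisor of $P$ and a divisor of $m$, both greater than one. It is therefore odd and has at least two prime factors. The cyclotomic polynomial of such an order takes the value $1$ at both $1$ and $-1$. So $\Delta(1)=\Delta(-1)=1$. By (c), $M_j$ is a homotopy sphere, and it is standard if $n$ is even.

Let $n$ be odd. The $P$-th roots of unity divide the circle into $P$ open arcs, and $\sigma_K$ is constant on each of them. Since $m=1+\kappa P$, for $0\leq i<P$ the integers $k$ with
$$
\frac iP<\frac km<\frac{i+1}P
$$
are exactly $i\kappa+1,\ldots,(i+1)\kappa$. So each arc contains exactly $\kappa$ of the $m-1$ non-trivial $m$-th roots of unity. By (b) the signature of $G$ is divisible by $\kappa$, and by (c) the sphere $M_j$ is standard. \qed

\section{Smale-Barden manifolds}

By Theorem \ref{thm:H2}, rational isotropy curves do not contribute to $H_2(M,\ZZ)$. So to prove Theorem \ref{thm:SB} we apply Theorem \ref{thm:orb} to linear systems of rational curves.

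We will use the following observation twice. Let $P$ be odd, let $\ZZ_P\subset S^1$ act on $M$, and suppose that $M/\ZZ_P$ is a manifold. Then the quotient map is an isomorphism on cohomology with $\ZZ_2$ coefficients. By Wu's formula, $M$ is spin if and only if $M/\ZZ_P$ is.

\subsection{Torsion-free homology}

Let $k=b_2(M)$. The case $k=0$ is Theorem \ref{thm:sphere}, so assume $k\geq1$. Let $S$ be the blow-up of $\CP^2$ at $k$ distinct points. Denote the class of a line by $H_0$ and the exceptional curves by $E_1,\ldots,E_k$, and put $H_\alpha=2H_0-E_\alpha$ for $1\leq\alpha\leq k$. The classes $H_0,\ldots,H_k$ form a basis of $H^2(S,\ZZ)$. They define maps $\pi_0:S\to\CP^2$ and $\pi_\alpha:S\to\CP^4$. No curve is contracted by all of these maps, so their product has finite fibers.

Choose a general spread family for each $\pi_\alpha$. It cuts out smooth rational curves $D_{\alpha j}\in|H_\alpha|$, and the union $D$ of all these curves has normal crossings. Give them distinct odd primes $m_{\alpha j}$ as multiplicities, and call the resulting orbifold $X$. Put $P_\alpha=\prod_jm_{\alpha j}$ and $P=\prod_\alpha P_\alpha$.

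Let $e_0\in\{1,2\}$ and $e_1=\cdots=e_k=1$. There are integers $b_{\alpha j}$ with $\sum_jb_{\alpha j}/m_{\alpha j}=e_\alpha/P_\alpha$, and necessarily $\gcd(b_{\alpha j},m_{\alpha j})=1$. By \eqref{eqn:c1} there is a Seifert bundle $M\to X$ with
$$
c_1(M)=\sum_{\alpha=0}^k\frac{e_\alpha}{P_\alpha}H_\alpha.
$$
It has a negatively curved Sasakian structure by Theorems \ref{thm:orb} and \ref{thm:BW}.

The numbers $e_\alpha P/P_\alpha$ have no common factor, so $P\,c_1(M)$ is primitive. Also $H_0\cdot D_{\alpha j}\in\{1,2\}$, so $H_0$ maps to a generator of the cyclic group $\bigoplus H^2(D_{\alpha j},\ZZ_{m_{\alpha j}})$. Theorem \ref{thm:H2} gives $H_1(M,\ZZ)=0$ and $H_2(M,\ZZ)=\ZZ^k$.

Nori \cite[Proposition 3.27]{No} proved that on a simply connected projective surface, a normal crossing union of smooth curves of positive self-intersection has a complement with abelian fundamental group. This applies to $D$, so $\pi_1^{\orb}(X)$ is abelian. The exact sequence $\ZZ\to\pi_1(M)\to\pi_1^{\orb}(X)\to1$ shows that $\pi_1(M)$ is solvable. It is also perfect, hence trivial.

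Finally, $M/\ZZ_P$ is the circle bundle over $S$ with Euler class $P\,c_1(M)$, which is congruent to $\sum e_\alpha H_\alpha$ modulo $2$. On the other hand,
$$
K_S=(2k-3)H_0-H_1-\cdots-H_k\equiv H_0+\cdots+H_k\pmod2.
$$
So $M$ is spin for $e_0=1$ and non-spin for $e_0=2$. This proves part (1) of Theorem \ref{thm:SB}.

\subsection{Rational homology spheres}

Smooth plane curves only have triangular genera, so here we need a singular base. In \cite[Section 4]{CMST} a genus two isotropy curve is placed on the surface obtained by contracting the negative section of a Hirzebruch surface. We use the same surfaces, written as weighted planes $\CP(1,1,\nu)$ with coordinates $x,y,z$. Consider
$$
\begin{array}{lll}
p=xz^2+x^{2g+1}+y^{2g+1},&\quad\nu=g,&\quad\deg p=2g+1,\\[2pt]
p=z^2+x^{2g+2}+y^{2g+2},&\quad\nu=g+1,&\quad\deg p=2g+2.
\end{array}
$$
In both cases $p$ has an isolated critical point and $C=\{p=0\}$ has genus $g$. Choose a case with $\gcd(m,\deg p)=1$. Then $Y=\{w^m=p(x,y,z)\}\subset\CC^4$ is a cone, with weights $(m,m,m\nu,\deg p)$ on $(x,y,z,w)$. As the link of an isolated hypersurface singularity, its link is simply connected and spin \cite{Mi}.

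Apply Proposition \ref{prop:cover} with odd multiplicities $m_j$ and with
$$
V=\langle z,x^\nu,x^{\nu-1}y,\ldots,y^\nu\rangle\subset R_{m\nu}.
$$
The manifold $M_N$ is negatively curved, simply connected and spin. The map $Y_N\to\CC^3$ is the quotient by $\ZZ_{mP_N}\subset\CC^*$, and the residual action on $\CC^3$ is free away from the $z$-axis. So $M_N$ is a Seifert bundle over $\CP(1,1,\nu)$. Its isotropy curves are $C$, with multiplicity $m$, and the curves $\{\ell_j=0\}$. For a general family the latter are graphs $z=z(x,y)$, hence rational. By Theorem \ref{thm:H2}, $H_2(M_N,\ZZ)=\ZZ_m^{2g}$. This proves part (2).

\subsection{Remarks on the bisectional curvature}

The last assertion of Theorem \ref{thm:SB} is a case of the following.

\begin{proposition}
A Smale-Barden manifold $M$ with $H_2(M,\ZZ)$ finite and non-zero has no Sasakian structure of non-positive transverse bisectional curvature.
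\end{proposition}

\begin{proof}
Suppose that it has one. The transverse Ricci curvature is then non-positive. Since $b_2(M)=0$, the basic first Chern class is a non-positive multiple of $[d\eta]$. By the Bochner argument such a structure is quasi-regular \cite[Section 8.1]{BG}. Let $X$ be its base. By Theorem \ref{thm:H2}, $b_2(X)=1$ and $X$ has an isotropy curve $D$. In particular $D^2>0$.

In a uniformizing chart, $D$ is the fixed set of a holomorphic isometry, so it is totally geodesic. The curvature of its normal orbibundle is therefore the bisectional curvature of the tangent and normal directions, which is non-positive. The degree of this bundle is a positive multiple of $D^2$, so $D^2\leq0$. This is a contradiction.
\end{proof}

\begin{remark}
The same argument shows that a Sasakian structure of non-positive transverse bisectional curvature on $S^5$ would have a base with only isolated orbifold points. Our method depends on isotropy curves, and we do not know whether such a structure exists.
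\end{remark}

\end{document}
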